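\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\hU}{\widehat U}
\newcommand{\tJ}{\widetilde J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}\ }
\begin{document}
\title{\bf Initial trace and very singular profile for fast diffusion with time-dependent absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(N-2)_+/N<m<1<q$ and let $h$ be continuous, nondecreasing and positive for $t>0$. We prove that the positive solutions of $\partial_tu-\Delta u^m+h(t)u^q=0$ in $\R^N\times(0,\infty)$ correspond one-to-one to initial traces, made of an arbitrary closed singular set and a Radon measure on its complement, if and only if $\int_0^1h(t)t^{-N(q-1)/(N(m-1)+2)}dt<\infty$. Otherwise both existence and uniqueness fail. We then determine, up to constants independent of $h$, the distance from the very singular solution to the flat solution and to the razor blade. This answers a question of Shishkov and V\'eron. When $h$ vanishes rapidly at $0$, we obtain the leading term of every solution, uniformly in space.
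\end{abstract}

\section{Introduction}

Let $N\ge1$, $(N-2)_+/N<m<1<q$, and let $h$ be continuous and nondecreasing on $[0,\infty)$ and positive on $(0,\infty)$. We study the equation
\begin{equation}\label{eq}
\partial_tu-\Delta u^m+h(t)u^q=0\quad\text{in }Q=\R^N\times(0,\infty).
\end{equation}
Solutions are positive functions in $C^{2,1}(Q)$, and nothing is assumed about them as $t\to0$ or $|x|\to\infty$. We use the exponents
$$r=q-1,\qquad \alpha=\frac2{1-m},\qquad \beta=\alpha r,\qquad \ell=\frac{N\alpha}{2(\alpha-N)}=\frac N{N(m-1)+2}.$$
The assumption on $m$ means that $\alpha>\max\{N,2\}$.

Each of the two mechanisms in \eqref{eq} provides an upper bound. Because of the absorption, every solution lies below the flat solution
$$U(t)=(rH(t))^{-1/r},\qquad H(t)=\int_0^th(s)\,ds.$$
On the other hand, the solutions of the fast diffusion equation
\begin{equation}\label{fde}
\partial_tV-\Delta V^m=0
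\end{equation}
with data $k\delta_0$ increase, as $k\to\infty$, to the razor blade
$$W(x,t)=\big(c_*t/|x|^2\big)^{\alpha/2},\qquad c_*=2m(\alpha-N).$$
Equation \eqref{eq} has fundamental solutions $u_k$, with data $k\delta_0$, when
$$I(t)=\int_0^th(s)s^{-\ell r}ds$$
is finite, and they increase to a solution $u_\infty$.

For $m\ge1$ the corresponding limit can be $U$ itself, as Marcus and V\'eron \cite{MV2} discovered for $m=1$. Shishkov and V\'eron \cite{SV} gave Dini conditions on $h$ which keep the singularity at the origin. For $m<1$ they noted that $u_\infty\le\min\{W,U\}$, and they closed their paper by asking for the profile of $u_\infty$ and for precise estimates of $\min\{W,U\}-u_\infty$. Behind this question lies a wider one: to describe all the solutions of \eqref{eq}. We treat both.

Following \cite{MV1}, a \emph{trace} is a pair $\nu=(\cS,\mu)\ne(\emptyset,0)$, where $\cS\subset\R^N$ is closed and $\mu$ is a nonnegative Radon measure on $\R^N\setminus\cS$. A solution $u$ has \emph{initial trace} $\nu$ if, as $t\to0$, $u(t)\to\mu$ vaguely in $\R^N\setminus\cS$ and $\int_Bu(t)\to\infty$ for every open ball $B$ meeting $\cS$.

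For $m=1$ and $h\equiv1$, isolated singularities were studied in \cite{BF,BPT}, and Marcus and V\'eron \cite{MV1} proved that traces classify the solutions when $q<1+2/N$. Powers of $t$ are considered in \cite{MV2,AV}, and the case $m>1$, $h\equiv1$ in \cite{Ch}. Chasseigne and V\'azquez \cite{CV} solved \eqref{fde} for arbitrary traces. For \eqref{eq} with $h\equiv1$, the fundamental and very singular solutions were constructed in \cite{PZ,Le}. Chen, Qi and Wang \cite{CQW} proved that these are the only solutions with trace concentrated at the origin, and that there are none if $q\ge m+2/N$. As far as we know, uniqueness for general traces has not been proved for $m<1$, even when $h\equiv1$. Our main result is the following.

\begin{theorem}\label{T1}
Every solution of \eqref{eq} has an initial trace, and the following assertions are equivalent.
\begin{enumerate}
\item[(i)] $I(1)<\infty$.
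\item[(ii)] Two solutions with the same initial trace coincide.
\item[(iii)] Every trace is the initial trace of a solution.
\item[(iv)] Some solution has its initial trace concentrated at the origin.
\end{enumerate}
\end{theorem}

There is no doubling condition on $h$, and the integral may converge arbitrarily slowly. The solutions are obtained as follows. Let $V_\nu$ be the supremum of the solutions of \eqref{fde} whose data are finite measures not exceeding $\mu$ outside $\cS$. This is the extended solution of \cite{CV}. Let $T_{s,t}f$ be the value at time $t$ of the solution of \eqref{eq} which starts from $f$ at time $s$. When $I(1)<\infty$, put
$$\hU(t)=t^{-\ell}(rI(t))^{-1/r},\qquad J(t)=(1-m)t^{1-\ell r}h(t)+\frac{2\ell r}NI(t).$$
Then $\hU\le U$, and $J(t)\le CI(2t)\to0$ as $t\to0$. Here and below $c,C,\kappa$ are positive constants depending only on $N,m,q$, and $A\asymp B$ means $cB\le A\le CB$.

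\begin{theorem}\label{T2}
Assume $I(1)<\infty$. The solution $u_\nu$ with initial trace $\nu$ is the decreasing limit of $w_\sigma(t)=T_{\sigma,t}V_\nu(\sigma)$ as $\sigma\downarrow0$. It satisfies
\begin{equation}\label{two}
c\min\{V_\nu,\hU\}\le u_\nu\le\min\{V_\nu,U\},
\end{equation}
and, at the points with $t\ge\sigma$ where $w_\sigma$ is finite,
\begin{equation}\label{rate}
0\le\log\frac{w_\sigma}{u_\nu}\le C\big(J(\sigma)\,t^{\ell r}w_\sigma^r\big)^\kappa\big(1+th(t)w_\sigma^r\big).
\end{equation}
\end{theorem}

The convexity used in \cite{MV1} and the self-similarity of the case $h\equiv1$ are not available. They are replaced by \eqref{rate}, which says that the absorption acting before time $\sigma$ has a small effect at later times, \emph{uniformly over all initial data}. We prove it by linearizing the equation and averaging over many time scales.

In particular $u_\infty$ is the only solution with trace $(\{0\},0)$. To describe it, let $R(t)$ be the radius at which $W=\hU$, and let $\Sigma$ be the associated diffusion scale:
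$$R(t)^2=c_*t\,\hU(t)^{m-1},\qquad \Sigma(t)=\int_0^tR(s)^2\frac{ds}s.$$
With $D=1/(2(\alpha-N))$ and $b=(2\alpha-N-2)D$, define
$$\cE(x,t)=\frac1t\int_0^t\!\!\int_0^\infty\Gamma\Big(\log\frac{|x|}\rho,\log\frac ts\Big)f(\rho,s)\frac{d\rho}\rho\,ds,\qquad
\Gamma(\eta,\sigma)=\frac{e^{-(\eta-b\sigma)^2/4D\sigma}}{\sqrt{4\pi D\sigma}},$$
where $f(\rho,s)=1$ if $\rho\le R(s)$ and $f(\rho,s)=sh(s)(c_*s/\rho^2)^{\beta/2}$ if $\rho>R(s)$. The next theorem answers the question of \cite{SV} for every $h$ for which $u_\infty$ exists.

\begin{theorem}\label{T3}
Assume $I(1)<\infty$. Then, in the whole of $Q$,
\begin{gather}
u_\infty\asymp\min\{W,\hU\},\label{p0}\\
U-u_\infty\asymp\min\Big\{U,\ U^q\Big(\frac{|x|^2+\Sigma(t)}t\Big)^{\beta/2}\Big\},\label{p1}\\
W-u_\infty\asymp\begin{cases}W&\text{if }0<|x|\le R(t),\\ W\cE&\text{if }|x|\ge R(t).\end{cases}\label{p2}
\end{gather}
\end{theorem}

The formulas simplify when the absorption is sufficiently degenerate.

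\begin{corollary}\label{C4}
Let $p_0=D\beta(\beta+\alpha-2)-1$, and assume that $t^{-p}h(t)$ is nondecreasing on $(0,t_*]$ for some $p>\max\{\ell r,p_0\}-1$. Then for $t\le t_*$, with constants depending also on $p$,
$$\min\{W,U\}-u_\infty\asymp\begin{cases}H(t)\,W^q&\text{where }W\le U,\\[1mm]
U^q\,t^{-\beta/2}\Big(|x|^2+\displaystyle\int_0^tU^{m-1}ds\Big)^{\beta/2}&\text{where }W\ge U.\end{cases}$$
\end{corollary}

For coefficients such as $h(t)=\exp(-t^{-\gamma})$, $\gamma>0$, we find the exact leading term of all solutions.

\begin{theorem}\label{T5}
Assume $th(t)/H(t)\to\infty$ as $t\to0$. Then $I(1)<\infty$ and
$$u_\nu=(1+o(1))\big(V_\nu^{1-q}+U^{1-q}\big)^{-1/(q-1)}\quad\text{as }t\to0,$$
uniformly in $x\in\R^N$ and in $\nu$. In particular $u_\infty\sim(W^{1-q}+U^{1-q})^{-1/(q-1)}$.
\end{theorem}

Profiles of this logistic type also appear in the formal large time analysis of the Fisher--KPP equation with fast diffusion \cite{KM}.

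The plan is as follows. In \S2 we prove a Harnack inequality with a constant independent of $h$. In \S3 we estimate the effect of the early absorption. Theorems \ref{T1} and \ref{T2} are proved in \S4, Theorem \ref{T3} and its corollary in \S5, and Theorem \ref{T5} in \S6.

\section{Harnack inequality for fast diffusion with absorption}

In this section $h$ may also vanish near $t=0$, in which case only bounded solutions are considered. Put
$$M(\rho,t)=t^{\alpha/2}\rho^{N-\alpha},\qquad \varrho_u=(tu^{m-1})^{1/2},\quad\text{so that }u=t^{\alpha/2}\varrho_u^{-\alpha}.$$
We first recall some known facts. Let $u\ge0$ be a subsolution and $v\ge0$ a supersolution, both of \eqref{eq} or both of \eqref{fde}, and let $f=(u-v)_+$. The inequality of Herrero and Pierre \cite{HP} states that, for concentric balls and $s<t$,
\begin{equation}\label{HP}
\Big(\int_{B_\rho}f(t)\Big)^{1-m}\le\Big(\int_{B_{2\rho}}f(s)\Big)^{1-m}+CM(\rho,t-s)^{1-m}.
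\end{equation}
Its proof is local and uses only Kato's inequality $f_t\le\Delta(u^m-v^m)_+$, which the absorption preserves. If $f$ is itself a solution of \eqref{fde}, then $f(s)$ and $f(t)$ may be exchanged.

Letting $\rho\to\infty$ gives comparison without growth conditions, $L^1$ contraction, and continuous dependence on the data in $L^1_{loc}$. For continuous $f$ with values in $[0,\infty]$ we define $T_{s,t}f=\lim_nT_{s,t}\min\{f,n\}$. This operator commutes with increasing limits, and
\begin{equation}\label{univ}
T_{s,t}f\le\big(r(H(t)-H(s))\big)^{-1/r}.
\end{equation}
Every solution satisfies $u(t)=T_{s,t}u(s)$, hence $u\le U$. Since $h$ is nondecreasing, $\lambda u(x,s+\lambda^{m-1}(t-s))$ is a supersolution for $\lambda>1$ and $t>s$. As in \cite{BC}, it follows that
\begin{equation}\label{BC}
t\mapsto t^{-\alpha/2}u(x,t)\ \text{ is nonincreasing.}
\end{equation}
The rescaling $\lambda^{-1}u(x_0+\rho x,\theta t)$, with $\rho^2=\theta\lambda^{m-1}$, preserves the form of \eqref{eq} and replaces $h$ by $\theta\lambda^rh(\theta t)$.

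If $f\ne0$ is a nonnegative bounded function or finite measure, \eqref{fde} has a unique solution $V=V_f$ with datum $f$. It is smooth and positive, it increases with $f$, and it depends continuously on finite measures in the narrow topology \cite{HP,Pi,DK}. It satisfies \eqref{BC} and the Aronson--B\'enilan inequality $V_t/V-mV^{m-3}|\nabla V|^2\ge-\ell/t$ \cite{AB}. Hence
\begin{equation}\label{AB}
-\ell\le tV_t/V\le\alpha/2,\qquad|\nabla\varrho_V|\le C.
\end{equation}

\begin{lemma}\label{pure}
Let $V=V_f$ and $0\le s\le t$.
\begin{enumerate}
\item[(a)] If $\varrho_V(x,t)\le\rho$, then $\int_{B(x,C\rho)}V(s)\ge cM(\rho,t)$. In particular $\|V(t)\|_\infty\le Ct^{-\ell}\|f\|_1^{2\ell/N}$.
\item[(b)] If $\int_{B(x,K\rho)}f\ge M(\rho,t)/K$, then $\varrho_V(x,t)\le C(K)\rho$.
\item[(c)] If $\rho=\varrho_V(x,t)$, then $\int_{B(x,c\rho)}V(s)\le CM(\rho,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
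The error in \eqref{HP} at radius $K'\rho$ involves $M(K'\rho,t)=K'^{N-\alpha}M(\rho,t)$, which is negligible for large $K'$. In case (a), $V(t)$ has mass at least $cM(\rho,t)$ in $B(x,\rho)$ by \eqref{AB}, and we apply \eqref{HP}. In case (b), \eqref{HP} with the times exchanged shows that $V(t)$ has mass at least $M(\rho,t)/2K$ in $B(x,C(K)\rho)$. So $\varrho_V\le C(K)\rho$ at some point of this ball, and then at $x$ by \eqref{AB}. In case (c), $V(t)\le CV(x,t)$ on $B(x,2c\rho)$, and we apply \eqref{HP} with the times exchanged.
\end{proof}

\begin{lemma}\label{sub}
Let $u$ solve \eqref{eq} for $t>s\ge0$, with $u(s)\ge f$ and $f$ bounded. If $\int_s^th(\tau)\|V_f(\tau-s)\|_\infty^rd\tau\le\eps$, then $u(t)\ge e^{-C\eps}V_f(t-s)$.
\end{lemma}

\begin{proof}
Let $E(t)=\exp(-\int_s^th\|V_f(\tau-s)\|_\infty^rd\tau)$ and $\phi(t)=\int_s^tE^{m-1}$, so that $t-s\le\phi(t)\le e^\eps(t-s)$. The function $w=E(t)V_f(x,\phi(t))$ satisfies $w_t-\Delta w^m=(E'/E)w\le-hw^q$, because $\|V_f\|_\infty$ is nonincreasing in time. Thus $u\ge w$, and we conclude by \eqref{AB}.
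\end{proof}

\begin{lemma}\label{low}
Assume $I(1)<\infty$. If $u$ and $V$ solve \eqref{eq} and \eqref{fde} with the same bounded initial datum, then $c\min\{V,\hU\}\le u\le V$.
\end{lemma}

\begin{proof}
Let $\lambda=\min\{V(x,t),\hU(t)\}$ and $\rho^2=t\lambda^{m-1}$. By Lemma \ref{pure}(a) there is $f\le u(0)$, supported in $B(x,C\rho)$, with mass exactly $cM(\rho,t)$. Then $\|V_f(\tau)\|_\infty\le C\lambda(t/\tau)^\ell$, so Lemma \ref{sub} applies with $\eps=C\lambda^rt^{\ell r}I(t)\le C$. Finally $V_f(x,t)\ge c\lambda$ by Lemma \ref{pure}(b).
\end{proof}

For $h=0$ the next inequality is contained in \eqref{AB}; see also \cite{BV}. It does not require $I(1)<\infty$.

\begin{lemma}\label{har}
Every solution satisfies $\varrho_u(x,t)\le C\big(\varrho_u(y,t)+|x-y|\big)$.
\end{lemma}

\begin{proof}
Restarting at time $t/2$ and adding a small constant to the datum, we may assume that $u$ lies between two positive constants on a strip $\R^N\times[0,t_*]$. Take any $(y,t)$ in the strip, and rescale so that $y=0$, $t=1$ and $u(0,1)=1$. Since $u\le U$, we have $rH(1)\le1$. Let $f=\min\{u(1/2),1\}$. Lemma \ref{sub} and \eqref{AB} give
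\begin{equation}\label{h1}
\varrho_u(x,1)\le C\varrho_{V_f}(0,1/2)+C_1|x|,\qquad C_1=C_1(N,m,q).
\end{equation}
Let $A$ be the least constant such that $\varrho_u(x',t')\le A\varrho_u(y',t')+C_1|x'-y'|$ throughout the strip. It is finite and invariant under rescaling.

Since $u$ is a subsolution of \eqref{fde}, Lemma \ref{pure}(a) gives $\int_{B_{R_0}}u(1/2)\ge c$ with $R_0=R_0(N,m)$. Let $K>1$. If $u(1/2)\le K$ on $B_{R_0}$, then $\int_{B_{R_0}}f\ge c/K$, and $\varrho_{V_f}(0,1/2)\le C(K)$ by Lemma \ref{pure}(b).

Otherwise $\varrho_u(y',1/2)\le K^{-1/\alpha}$ for some $y'\in B_{R_0}$. Put $\rho=1+AK^{-1/\alpha}$. The definition of $A$ gives $\varrho_u(\cdot,1/2)\le C\rho$ on $B_\rho$. So $f\ge c\rho^{-\alpha}$ there, and $\varrho_{V_f}(0,1/2)\le C\rho$ by Lemma \ref{pure}(b).

As $(y,t)$ was arbitrary, \eqref{h1} yields $A\le\max\{C(K),\,C(1+AK^{-1/\alpha})\}$. A large value of $K$ gives $A\le C$.
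\end{proof}

\begin{lemma}\label{loc}
Let $u$ be a solution, $\lambda=u(x_0,t_0)$, $\theta=(t_0^{-1}+h(t_0)\lambda^r)^{-1}$ and $\rho^2=\theta\lambda^{m-1}$. Then $u\asymp\lambda$ on $B(x_0,c\rho)\times[t_0-c^2\theta,t_0]$. Moreover
\begin{equation}\label{grad}
u^{m-3}|\nabla u|^2+|u_t|/u\le C\big(t^{-1}+hu^r\big)\quad\text{in }Q.
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $\lambda=\theta=1$. Then $t_0\ge1$ and $h\le1$ on $[0,t_0]$. Lemma \ref{har} and \eqref{BC} give $u\ge c$ on $B(x_0,1)\times[t_0-1/2,t_0]$.

Suppose $u(y,t')\ge K$, where $|y-x_0|\le\eps\le K^{-1/\alpha}$ and $0\le t_0-t'\le\eps^2\le1/2$. By Lemma \ref{har}, $u(t')\ge f:=cK\mathbf 1_{B(x_0,K^{-1/\alpha})}$. If $\eps$ is small in terms of $K$, Lemma \ref{sub} gives $1=u(x_0,t_0)\ge cK/2$. This is false for a suitable $K=K(N,m,q)$, which proves the first assertion.

On this cylinder the equation is uniformly parabolic. Since $h$ does not depend on $x$, we may differentiate it in $x$. Interior estimates then bound $\nabla u$ and $D^2u$, and hence $u_t$, at $(x_0,t_0)$. This is \eqref{grad}.
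\end{proof}

\section{The effect of the absorption near $t=0$}

The purpose of this section is to prove the following estimate.

\begin{proposition}\label{key}
Assume $I(1)<\infty$. Let $V$ solve \eqref{fde} with a finite measure as datum, and let $w_s(t)=T_{s,t}V(s)$. Then, for $0<s\le\sigma\le t$,
$$c\min\{V,\hU\}\le w_s\le w_\sigma\le w_s\exp\Big\{C\big(J(\sigma)t^{\ell r}w_\sigma^r\big)^\kappa\big(1+th(t)w_\sigma^r\big)\Big\}.$$
\end{proposition}

We call $u$ \emph{regular} if it solves \eqref{eq} with a smooth nondecreasing $h$ vanishing near $0$, and if $u(0)\in C_b^\infty(\R^N)$ has a positive infimum. The linearized operator at such a solution is
$$\cL\zeta=\zeta_t-\Delta(a\zeta)+qhu^r\zeta,\qquad a=mu^{m-1}.$$
Let $P_{s,t}$ be its propagator on bounded functions. It preserves positivity. The infinitesimal form of the scaling behind \eqref{BC} is $z_s=u-(1-m)(t-s)u_t$. From $\cL u=(1-m)u_t+(q-m)hu^q$ and $\cL u_t=-h'u^q$ we get
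$$\cL z_s=\big[(q-m)h+(1-m)(t-s)h'\big]u^q\ge0\quad\text{for }t\ge s,\qquad z_s(s)=u(s).$$
Put $g=(q-m)h+(1-m)th'$ and $Z=u+z_0$. Since $z_0>0$ and $z_s=(1-s/t)z_0+(s/t)u$, Duhamel's formula and \eqref{grad} give
\begin{equation}\label{Z}
P_{s,t}u(s)\le Z(t),\qquad\int_0^tP_{s,t}(gu^q)(s)\,ds\le Z(t),\qquad Z\le C(1+thu^r)u.
\end{equation}
The function $J$ is defined so that $J'=t^{-\ell r}g$. We shall also use the identity
\begin{equation}\label{power}
(\partial_t-a\Delta)u^{m+\eps}=-(m+\eps)\big(hu^r+\eps\,a|\nabla u|^2/u^2\big)u^{m+\eps}.
\end{equation}

\begin{lemma}\label{lin}
There is $\kappa_0=\kappa_0(N,m,q)\in(0,1)$ with the following property. Let $u$ be regular and $j>0$. Let $0\le F\le gu^q$ vanish outside the set $\{J(t)\le j,\ jt^{\ell r}u^r\ge1\}$. Then
$$\zeta(t):=\int_0^tP_{s,t}F(s)\,ds\le C\big(jt^{\ell r}u^r\big)^{\kappa_0}Z.$$
\end{lemma}

\begin{proof}
We work on a strip $\R^N\times(0,t_*]$. Set
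$$\tJ=\max\{J,j\},\qquad\vartheta=\tJ\,t^{\ell r}u^r,\qquad\cN=\sup\tJ^{\kappa_0}\zeta/Z.$$
The number $\cN$ is finite because $\zeta\le Z$. The definition of $J$ and \eqref{Z} give
\begin{equation}\label{theta}
thu^r+(u/\hU)^r\le C\vartheta,\qquad Z\le C(1+\vartheta)u.
\end{equation}
We shall choose small constants $\delta_0$ and $\gamma$, and finally $\kappa_0\le\gamma/2$. The constants $C$ do not depend on $\kappa_0$.

\step{Step 1. The region where $\vartheta$ is small.}
Let $V=V_{u(0)}$ and suppose $\vartheta(x,t)\le\delta_0$. If $\delta_0$ is small, Lemma \ref{low} and \eqref{theta} force $V(x,t)\le Cu(x,t)$. Let $B=B(x,c\varrho_u(x,t))$, and write $\langle\cdot\rangle_B$ for the mean over $B$. From $u\le V$, \eqref{AB} and Lemma \ref{pure}(c) we obtain, for all $s\le t$,
\begin{equation}\label{past}
\sup_B\vartheta(\cdot,s)\le C_2\frac{\tJ(s)}{\tJ(t)}\vartheta(x,t),\qquad\langle u^m(s)\rangle_B\le Cu^m(x,t),
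\end{equation}
where $C_2\ge1$ does not depend on $\delta_0$. We require $C_2\delta_0<1$. Then $F=0$ and $Z\le Cu$ on $B\times(0,t]$. Integrating $\cL\zeta=0$ in time, we see that $\Psi=\int_0^ta\zeta\,ds$ satisfies
$$\Delta\Psi\ge\zeta=\Psi_t/a\ge0\quad\text{on }B\times(0,t].$$
So $\Psi$ is subharmonic in $x$ there, and it is a subsolution of $\partial_t-a\Delta$ in $\{\vartheta<\delta_0\}$.

\step{Step 2. A barrier for $\Psi$.}
Let
$$\Phi=\tJ^{-\kappa_0}\vartheta^\gamma tu^m=\tJ^{\gamma-\kappa_0}t^{1+\ell r\gamma}u^{m+r\gamma}.$$
By \eqref{power}, \eqref{grad} and \eqref{theta}, we can fix $\delta_0$ and $\gamma$ so that
$$t(\Phi_t-a\Delta\Phi)\ge(1-C\delta_0-C\gamma)\Phi>0\quad\text{in }\{\vartheta<\delta_0\}.$$
Let $\cN'$ be the supremum of $\Psi/\Phi$ on $\{\vartheta\le\delta_0\}$. It is finite, since $\zeta$ is bounded and vanishes for small $t$. By the maximum principle, $\cN'$ is either zero or the supremum on $\{\vartheta=\delta_0\}$.

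Let $\vartheta(x,t)=\delta_0$ and $K\ge C_2$. Let $s\in[0,t)$ be the first time at which $\tJ\ge\tJ(t)/K$. By subharmonicity,
$$\Psi(x,t)\le\langle\Psi(s)\rangle_B+\int_s^t\langle a\zeta\rangle_B\,d\tau.$$
The first term vanishes if $s=0$. If $s>0$, then $\tJ(s)=\tJ(t)/K$, and \eqref{past} bounds this term by
$$\cN'\langle\Phi(s)\rangle_B\le C\cN'K^{-\gamma/2}\Phi(x,t).$$
In the second term $a\zeta\le C\cN K\tJ(t)^{-\kappa_0}u^m$, so that term is at most $CK\cN\Phi(x,t)$. Taking $K$ large, we obtain $\cN'\le C\cN$.

\step{Step 3. A pointwise bound.}
Suppose $\vartheta(x,t)\le\delta_0/C_2$. The cylinder of Lemma \ref{loc} at $(x,t)$ has height comparable to $t$, and after a fixed reduction it lies in $B\times(0,t]$. After rescaling, $\cL$ is a uniformly parabolic operator in divergence form with bounded coefficients on this cylinder. Moser's local estimate bounds $\zeta(x,t)$ by a constant times the mean of $\zeta$ over the cylinder. With Step 2 and \eqref{past}, this gives
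$$\zeta(x,t)\le\frac{C\langle\Psi(t)\rangle_B}{t\,a(x,t)}\le C\cN\tJ^{-\kappa_0}\vartheta^\gamma u(x,t).$$
At the other points we use the definition of $\cN$. Thus, everywhere,
\begin{equation}\label{point}
\zeta\le C\cN\tJ^{-\kappa_0}\min\{\vartheta,1\}^\gamma Z.
\end{equation}
In view of \eqref{theta}, it follows that for every $\delta\in(0,1)$
\begin{equation}\label{point2}
\zeta\le C\cN\tJ^{-\kappa_0}\big(\delta^\gamma u+\delta^{-1}\vartheta u\big).
\end{equation}

\step{Step 4. Averaging over the scales of $J$.}
Let $n\ge1$ and $\kappa_0\le1/n$. Suppose $J(t)>e^nj$, and choose $s_0$ with $J(s_0)=e^{-n}J(t)$. On $[s_0,t]$ we have $\tJ=J$ and $F=0$, so $\zeta(t)=P_{s,t}\zeta(s)$ for each $s\in[s_0,t]$. We integrate this identity against $(J'/J)\,ds$, which has total mass $n$, and insert \eqref{point2}. Since $(J'/J)\vartheta u=gu^q$, the first two inequalities of \eqref{Z} give
$$n\,\zeta(t)\le C\cN J(t)^{-\kappa_0}\big(n\delta^\gamma+\delta^{-1}\big)Z(t).$$
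Choose $\delta$ small, then $n$ large, and set $\kappa_0=\min\{1/n,\gamma/2\}$. We get $\tJ^{\kappa_0}\zeta/Z\le\cN/2$ when $J(t)>e^nj$. At the remaining times $\tJ^{\kappa_0}\zeta/Z\le\tJ^{\kappa_0}\le ej^{\kappa_0}$. Hence $\cN\le ej^{\kappa_0}$. The lemma follows from \eqref{point}, because $\min\{\vartheta,1\}^\gamma\le\vartheta^{\kappa_0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
{\it Step 1. The linearized estimate.} Let $u$ be regular and $\kappa=\kappa_0/2$. We claim that, for $\sigma\le t$,
\begin{equation}\label{early}
\int_0^\sigma P_{s,t}(gu^q)(s)\,ds\le C\omega^\kappa Z,\qquad\omega=J(\sigma)t^{\ell r}u^r.
\end{equation}
Fix $(x,t)$. By \eqref{Z} we may assume that $0<\omega<1$ at this point. Let $j=J(\sigma)\omega^{-1/2}$. By Lemma \ref{lin}, the part of the source where $js^{\ell r}u^r\ge1$ contributes at most $C\omega^{\kappa_0/2}Z$. Elsewhere $gu^q\le J'u/j$, and by \eqref{Z} this part contributes at most $J(\sigma)Z/j=\omega^{1/2}Z$.

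\step{Step 2. Switching off the absorption.}
Let $u$ still be regular, and define $w_s$ from $V=V_{u(0)}$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,\sigma-\eps]$ and to $0$ on $[\sigma,\infty)$. For $0\le\lambda\le1$ the coefficient $h^\lambda=(1-(1-\lambda)\chi)h$ is nondecreasing. Let $u^\lambda$ be the corresponding solution with datum $u(0)$. Then $u^1=u$, and $u^\lambda\le w_\sigma$ for $t\ge\sigma$. Moreover
$$-\partial_\lambda u^\lambda(t)=\int_0^\sigma P^\lambda_{s,t}\big(\chi h(u^\lambda)^q\big)(s)\,ds.$$
On $[0,\sigma-\eps]$ we have $h\le g^\lambda/((q-m)\lambda)$ and $J^\lambda=\lambda J$. For a fixed datum, \eqref{Z} shows that $[\sigma-\eps,\sigma]$ contributes $O(\eps)u^\lambda$, uniformly in $\lambda$. So \eqref{early} and \eqref{Z} yield
$$-\partial_\lambda\log u^\lambda\le C\lambda^{\kappa-1}\big(J(\sigma)t^{\ell r}w_\sigma^r\big)^\kappa\big(1+thw_\sigma^r\big)+O(\eps).$$
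We integrate over $\lambda\in(0,1)$ and let $\eps\to0$, so that $u^0\to w_\sigma$. Since $c\min\{V,\hU\}\le u\le w_s\le w_\sigma$, this proves the inequalities of the proposition in the regular case.

\step{Step 3. Approximation.}
A general $h$ is a limit from below of smooth nondecreasing functions vanishing near $0$. For these, $J$ is smaller and $\hU$ is larger. A finite measure is approximated by mollifying it and adding a small constant. The functions $V$, $w_s$ and $w_\sigma$ converge at positive times, and the inequalities pass to the limit.
\end{proof}

\section{Classification of the positive solutions}

The initial trace is constructed as in \cite{MV1}. Let $u$ be a solution. Let $\R^N\setminus\cS$ be the union of the open balls $B$ such that $\liminf_{t\to0}\int_Bu(t)<\infty$. By \eqref{HP} with $v=0$, the mass of $u(t)$ is bounded on compact subsets of this open set for $t\le1$. If $0\le\phi\in C_c^\infty(\R^N\setminus\cS)$, then $\int u(t)\phi+\int_t^1\!\int u^m\Delta\phi$ is monotone and bounded. Therefore $\int u(t)\phi$ converges as $t\to0$, and $u$ has an initial trace. It differs from $(\emptyset,0)$ by \eqref{HP}.

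Given a trace $\nu=(\cS,\mu)$, let $\{x_i\}$ be a finite or countable dense subset of $\cS$. Let $\phi_n\in C_c(\R^N\setminus\cS)$ be an increasing sequence of cut-off functions, eventually equal to $1$ on each compact subset. Put
$$\mu_n=\phi_n\mu+n\sum_{i\le n}\delta_{x_i}.$$
Each measure in the definition of $V_\nu$ is a narrow limit of measures dominated by some $\mu_n$. Hence $V_{\mu_n}\uparrow V_\nu$, and \eqref{AB} passes to $V_\nu$. Since $\varrho_{V_\nu}=0$ on $\cS$,
\begin{equation}\label{dist}
V_\nu\ge c\,(t/d^2)^{\alpha/2},\qquad d=\operatorname{dist}(x,\cS).
\end{equation}
By \eqref{HP}, the $V_{\mu_n}$ have uniformly bounded local masses outside $\cS$. With \eqref{AB}, this shows that $V_\nu$ is finite and smooth there. It also takes the initial value $\mu$ there, because $\int_0^t\!\int V_{\mu_n}^m\Delta\phi=O(t)$ uniformly in $n$ for $\phi\in C_c^\infty(\R^N\setminus\cS)$.

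\begin{lemma}\label{sand}
Assume $I(1)<\infty$. If $u$ has initial trace $\nu$, then there are constants $C_n$ such that
$$e^{-C_nI(t)}V_{\mu_n}\le u\le V_\nu.$$
\end{lemma}

\begin{proof}
{\it Step 1. The lower bound.} Suppose $u(y,s)\ge Ls^{-\ell}$. By Lemma \ref{har}, $\min\{u(s),Ls^{-\ell}\}$ has mass at least $cL^{1-N/\alpha}$ in $B(y,L^{-1/\alpha}s^{\ell/N})$. For fixed $n$ and large $L$, this has two consequences as $s\to0$. First, $u(s)\le Ls^{-\ell}$ on the support of $\phi_n$, near which the mass is bounded. Second, $\min\{u(s),Ls^{-\ell}\}$ eventually has mass at least $n$ in any given ball about $x_i$, whether or not $u(s)$ reaches the level $Ls^{-\ell}$ in the ball of half the radius.

We can therefore choose $f_s\le\min\{u(s),Ls^{-\ell}\}$ converging narrowly to $\mu_n$. By Lemma \ref{pure}(a),
$$\|V_{f_s}(\tau-s)\|_\infty\le C_n\min\{s^{-\ell},(\tau-s)^{-\ell}\}\le2^\ell C_n\tau^{-\ell}.$$
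We apply Lemma \ref{sub} and let $s\to0$.

\step{Step 2. The upper bound.}
This is essentially the uniqueness theorem of \cite{CV}, and we include a short proof. As $s\downarrow0$, the functions $V_{u(s)}(t-s)$ increase to some $\overline V\ge u$. Step 1 and the $L^1$ contraction give $\overline V\ge V_{\mu_n}$, hence $\overline V\ge V_\nu$. For the same reasons as $V_\nu$, the function $\overline V$ is a smooth solution of \eqref{fde} outside $\cS$, with initial value $\mu$. If $\cS=\emptyset$, then $\overline V=V_\nu$ by \eqref{HP}. Otherwise \eqref{HP} gives
$$\int_{B(x,d/4)}(\overline V-V_\nu)(t)\le CM(d,t).$$
Outside $\cS$ put $a=mV_\nu^{m-1}$ and $\Psi=\int_0^t(\overline V^m-V_\nu^m)\,ds$. Then
$$\Delta\Psi=\overline V-V_\nu\ge\Psi_t/a\ge0.$$
The mean value inequality and Jensen's inequality yield $\Psi\le Ct(t/d^2)^{m\alpha/2}$.

By \eqref{power} and \eqref{AB}, $\Phi=tV_\nu^{m+\gamma}$ is a supersolution of $\partial_t-a\Delta$ for small $\gamma>0$. By \eqref{dist}, the set $\{t\le t_*,\ \Psi>\eps(1+\Phi)\}$ is contained in a set of the form $\{c_\eps\le t/d^2\le C_\eps,\ t\ge c_\eps\}$. There $\Psi$ and $a$ are bounded, and $d$ and $t$ stay away from $0$. The maximum principle shows that the first set is empty. Thus $\Psi=0$ and $\overline V=V_\nu$.
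\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, and of (i)$\Rightarrow$(ii), (iii) in Theorem \ref{T1}]
Let $w^n_s(t)=T_{s,t}V_{\mu_n}(s)$, which increases to $w_s(t)=T_{s,t}V_\nu(s)$. The inequalities of Proposition \ref{key} pass to the limit in $n$. So $w_s$ decreases, as $s\downarrow0$, to a function $u_\nu$ satisfying \eqref{two} and \eqref{rate}. It is a solution by interior estimates. Lemma \ref{sub} gives $u_\nu\ge e^{-C_nI(t)}V_{\mu_n}$. Together with $u_\nu\le V_\nu$, this shows that $u_\nu$ has initial trace $\nu$.

Let $u$ be any solution with this trace. By Lemma \ref{sand}, $u(t)=T_{s,t}u(s)\le w_s(t)$, and so $u\le u_\nu$. By the same lemma and the $L^1$ contraction,
$$\int(w_s^n-u)_+(t)\le\big(1-e^{-C_nI(s)}\big)\mu_n(\R^N)\to0\quad\text{as }s\to0.$$
We apply Proposition \ref{key} to $V_{\mu_n}$, let $s\to0$, and then let $n\to\infty$. This gives
$$u_\nu\le w_\sigma\le u\exp\Big\{C\big(J(\sigma)t^{\ell r}w_\sigma^r\big)^\kappa\big(1+thw_\sigma^r\big)\Big\}.$$
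As $\sigma\to0$, $w_\sigma(t)$ stays bounded by \eqref{univ}, and $J(\sigma)\to0$. Hence $u_\nu\le u$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Clearly (iii) implies (iv).

\step{Step 1. An inequality for the mass.}
Let $u\ge v$ be solutions, where $v=0$ is allowed. Suppose that $(u-v)(t)\to0$ in $L^1_{loc}(\{|x|>\eps\})$ for some $\eps\ge0$. Applying \eqref{HP} on balls covering dyadic annuli, we get
$$\int_{|x|>\rho}(u-v)(t)\le CM(\rho,t)\quad\text{for }\rho>2\eps.$$
So $\mathfrak m(t)=\int(u-v)(t)$ is finite, there is no flux at infinity, and $\mathfrak m'\le-h\int(u-v)^q$. Half of the mass lies in a ball of radius $2\eps+C(t^{\alpha/2}/\mathfrak m)^{1/(\alpha-N)}$. H\"older's inequality gives
\begin{equation}\label{mass}
\big(\mathfrak m^{-2\ell r/N}\big)'\ge c\,h\,t^{-\ell r}\quad\text{whenever }\mathfrak m>0\text{ and }t^{\alpha/2}\ge\eps^{\alpha-N}\mathfrak m.
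\end{equation}

\step{Step 2. (iv) implies (i).}
With $v=0$ and $\eps=0$, \eqref{mass} gives
\begin{equation}\label{mass2}
I(t)\le C\Big(\int u(t)\Big)^{-2\ell r/N}<\infty.
\end{equation}

\step{Step 3. (ii) implies (i).}
We adapt Le Gall's construction for the semilinear equation \cite{LG}. Suppose $I(1)=\infty$, and let $\{y_i\}$ be dense in $\R^N$. Let $f_i\ge0$ be continuous, with mass $i$ and support in $B(y_i,\eps_i)$, where $\eps_i\le1/i$. Put $v_0=0$ and $v_n(t)=T_{0,t}(f_1+\dots+f_n)$.

The mass of $v_n-v_{n-1}$ is at most $n$. If it is positive at $t=1$, then \eqref{mass} holds on an interval $[t_n,1]$, where $t_n\to0$ as $\eps_n\to0$. We can thus choose the $\eps_n$ successively so that $\int(v_n-v_{n-1})(1)\le2^{-n}$. The increasing limit $v\le U$ is a solution with trace $(\R^N,0)$, and $\int v(1)\le1$. So $v\ne U$, although $U$ has the same trace.
\end{proof}

\section{The profile of the very singular solution}

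In this section $I(1)<\infty$ and $u=u_\infty$. Since $u_k\le u\le W$, the trace of $u$ is $\nu=(\{0\},0)$, and $V_\nu=W$. By uniqueness, $u$ is radial.

Lemma \ref{har} gives $\|u(t)\|_\infty\le Ct^{-\ell}\|u(t)\|_1^{2\ell/N}$, which is at most $C\hU(t)$ by \eqref{mass2}. With \eqref{two}, this proves \eqref{p0}. Equivalently,
\begin{equation}\label{a}
a=mu^{m-1}\asymp\big(|x|^2+R(t)^2\big)/t.
\end{equation}
Since $R^2/t=\Sigma'$ is increasing, $R(t/2)^2\le\Sigma(t)\le R(t)^2$.

\begin{proof}[Proof of \eqref{p1}]
For any solution of \eqref{eq}, the function $Y=u^{-r}-U^{-r}\ge0$ satisfies
\begin{equation}\label{Y}
Y_t=a\big(\Delta Y-(1+m/r)u^r|\nabla Y|^2\big).
\end{equation}
As $U-u\asymp U\min\{1,U^rY\}$, it suffices to prove that
$$Y(x_0,t_0)\asymp\eta:=(\rho^2/t_0)^{\beta/2},\qquad\rho^2=|x_0|^2+\Sigma(t_0).$$

\step{Step 1. The upper bound.}
On $[t_0/2,t_0]$ we have $Y_t\le a\Delta Y$ and $a\le C(|x|^2/t_0+\Sigma')$. For large $K=K(N,m,q)$, the function
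$$\overline Y=Ke^{Kt/t_0}\Big(\frac{|x|^2+\Sigma(t_0)+K\Sigma(t)}{t_0}\Big)^{\beta/2}$$
satisfies $\overline Y_t\ge a\Delta\overline Y$. By \eqref{a} it exceeds $u^{-r}$ at $t=t_0/2$. The maximum principle applies, since $Y$ grows polynomially and $a$ at most quadratically. Hence $Y(x_0,t_0)\le C\eta$.

\step{Step 2. The lower bound.}
Let $t_1$ be the last time in $(0,t_0]$ at which $R\le\rho/8$. Then $\Sigma(t_1)\le\rho^2/64$, and
$$Y(x,t_1)\ge W^{-r}-\hU^{-r}=\frac{|x|^\beta-R(t_1)^\beta}{(c_*t_1)^{\beta/2}}\ge c\eta\quad\text{for }|x|\ge\rho/4.$$
If $t_1=t_0$, this applies to $x_0$. Otherwise $R\ge\rho/8$ on $[t_1,t_0]$. On $B_{2\rho}\times[t_1,t_0]$ we then have $a\asymp\Sigma'$ and $u^r\le C/\eta$. By \eqref{Y}, $w=1-e^{-KY/\eta}\ge0$ is a supersolution of $\partial_t-a\Delta$ there, for large $K$.

In the variables $y=x/\rho$ and $s=(\Sigma(t)-\Sigma(t_1))/\rho^2$, this operator becomes $\partial_s-\tilde a\Delta$ with $\tilde a\asymp1$. The point $(x_0,t_0)$ becomes $(y_0,s_0)$, with $|y_0|\le1$, $s_0\le1$, and either $|y_0|\ge1/2$ or $s_0\ge1/2$. So there is an affine path $y(s)$, with speed at most $2$, such that $1/2\le|y(0)|\le1$ and $y(s_0)=y_0$. For large $K'$,
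$$c\,e^{-K's}\big(\tfrac1{16}-|y-y(s)|^2\big)_+^2$$
is a subsolution lying below $w$ at $s=0$. Thus $w(x_0,t_0)\ge c$, that is, $Y(x_0,t_0)\ge c\eta$.
\end{proof}

For \eqref{p2} we use the variables $\xi=\log|x|$ and $\tau=\log t$. Put $v=(u/W)^m$ and $\psi=1-v$, so that $\psi\asymp1-u/W$. A direct computation gives
\begin{equation}\label{psi}
A\psi_\tau-D\psi_{\xi\xi}+b\psi_\xi+\psi=\mathcal Q+m\Theta v^{q/m},
\end{equation}
where
$$A=v^{1/m-1}\le1,\qquad\Theta=thW^r,\qquad\mathcal Q=\psi-\frac m{1-m}\big(v-v^{1/m}\big)\in[0,C\psi^2].$$
By \eqref{BC}, $\psi_\tau\ge0$. Let $\xi_0(\tau)=\log R(t)$, $y=\xi-\xi_0(\tau)$ and $\iota=tI'/(rI)$. Then
$$W=\hU e^{-\alpha y},\qquad\Theta=\iota e^{-\beta y},\qquad\xi_0'=\ell/N+\iota/\alpha.$$

The operator $\cA=\partial_\tau-D\partial_\xi^2+b\partial_\xi+1$ has the Green operator
$$\cG F(\xi,\tau)=\mathbb E\int_0^\infty e^{-s}F(X_s,\tau-s)\,ds,\qquad X_s=\xi-bs+\sqrt{2D}\,\mathsf B_s,$$
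where $\mathsf B$ is a Brownian motion. In this notation $\cE=\cG f$, with $f=\mathbf 1_{y\le0}+\Theta\mathbf 1_{y>0}$. If $w\ge0$ and $\cA w\ge F\ge0$, then $w\ge\cG F$. Because of the positive zero order term, the maximum principle holds for bounded functions with no condition at $\tau=-\infty$.

\begin{lemma}\label{green}
We have $\cG[\iota e^{-\beta|y|}]\le C$, and hence $\cE\le C$. There is $\lambda=\lambda(N,m,q)>0$ such that, for each $K\ge0$,
$$\cG\big[\mathbf 1_{y\le-K}+\Theta\mathbf 1_{y>0}\big]\ge c(K)e^{-\lambda y}\quad\text{for }y\ge0.$$
\end{lemma}

\begin{proof}
Since $\iota\le\alpha\xi_0'$, taking $\xi_0$ as the variable of integration gives
$$\int_n^{n+1}\iota(\tau-s)e^{-\beta|X_s-\xi_0(\tau-s)|}ds\le\alpha\big(2/\beta+\operatorname{osc}_{[n,n+1]}X\big).$$
We take expectations and sum with the weights $e^{-n}$. This proves the first assertion.

For the second, translate so that $\xi_0(\tau)=0$, and let $L=y+2$. Suppose first that $\int_0^L\iota(\tau-s)ds\le1$. Then $\xi_0(\tau-s)\ge-CL$ for $s\le L$. For $s\in[L-1,L]$, the event $X_s\le-CL-K$ has probability at least $c(K)e^{-C'L}$, and the term $\mathbf 1_{y\le-K}$ gives the bound.

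Otherwise $\int_0^{s_1}\iota(\tau-s)ds=1$ for some $s_1\le L$, and $-CL\le\xi_0(\tau-s)\le0$ for $s\le s_1$. For these $s$, the event $y<X_s<y+\sqrt{2Ds}$ has probability at least $ce^{-CL}$. On it, $\Theta\mathbf 1_{y>0}\ge\iota e^{-CL}$ at the point $(X_s,\tau-s)$. This gives the bound again.
\end{proof}

\begin{proof}[Proof of \eqref{p2}]
{\it Step 1. The lower bound.} By \eqref{p0}, $v\ge c$ for $y\ge0$, and $\psi\ge1/2$ for $y\le-K$, where $K=K(N,m,q)$. Since $\psi_\tau\ge0$, \eqref{psi} gives $\cA\psi\ge c\Theta\mathbf 1_{y>0}$. Therefore $\psi\ge c\,\cG[\Theta\mathbf 1_{y>0}]$, and $2\psi\ge\cG[\mathbf 1_{y\le-K}]$ by the maximum principle.

Lemma \ref{green} now shows that $\psi\ge c$ on $\{y=0\}$. As $\psi_\tau\ge0$, the same holds on $\{y\le0\}$. This proves the first line of \eqref{p2}. It also gives $\psi\ge c\,\cG[\mathbf 1_{y\le0}]$, and hence $\psi\ge c\,\cE$.

\step{Step 2. Regularization of $\cE$.}
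Let $\bar f$ and $\bar\cE=\cG\bar f$ be the convolutions in $\xi$ of $f$ and $\cE$ with $1/\cosh(\lambda'\xi)$, where $\lambda'=2\max\{\lambda,\beta\}$. Then
$$|\bar\cE_\xi|+|\bar\cE_{\xi\xi}|\le C\bar\cE,\qquad cf\le\bar f\le C\big(e^{-2\lambda y_+}+\iota e^{-\beta|y|}\big).$$
We claim that $\bar\cE\le C\cE$ for $y\ge0$. By Lemma \ref{green}, $\cG[\bar f\mathbf 1_{y\le0}]$ is bounded and $\cE\ge c$ on $\{y=0\}$. So this part is at most $C\cE$ on $\{y\ge0\}$, by the maximum principle. By the same lemma, $\bar f\mathbf 1_{y>0}\le C(\cE^2+f)$. Finally $\cA(\cE^2)\le2\cE f-\cE^2$. With $C_3=2\sup\cE$ we get $\cA(C_3\cE-\cE^2)\ge\cE^2$, so that $\cG[\cE^2]\le C_3\cE$. The claim follows.

\step{Step 3. The upper bound.}
Given $t$ and $\delta>0$, choose $k$ with $V_{k\delta_0}(0,t)=\delta\hU(t)$. The explicit form of this Barenblatt solution gives $V_{k\delta_0}^{m-1}=W^{m-1}+(\delta\hU)^{m-1}$ at time $t$. Its maximum at time $s$ is $\delta\hU(t)(t/s)^\ell$. Lemma \ref{sub}, applied to the functions $w_\sigma$ of Theorem \ref{T2}, yields
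$$u/W\ge e^{-C\delta^r}\big(1+\delta^{m-1}e^{-2y}\big)^{-\alpha/2}.$$
Hence $\psi\to0$ uniformly as $y\to\infty$. Given a large $\Lambda$, choose $y_1>0$ such that $\psi\le1/(2\Lambda)$ and $A\ge1/2$ for $y\ge y_1$. Set
$$\bar\psi=\varphi(K\bar\cE),\qquad\varphi(p)=\frac p{1+\Lambda p}.$$
By Lemma \ref{green}, $\bar\psi\ge1/(2\Lambda)$ on $\{y=y_1\}$ if $K$ is large. The function $\varphi$ is concave, and
$$\varphi'=(1-\Lambda\varphi)^2,\qquad\varphi-p\varphi'=\Lambda\varphi^2,\qquad p^2|\varphi''|\le2\varphi.$$
Thus $|\bar\psi_\xi|+|\bar\psi_{\xi\xi}|\le C\bar\psi$, with $C$ independent of $K$ and $\Lambda$.

Let $\cA_A$ be the linear operator on the left of \eqref{psi}. On the set $\{y>y_1,\ \psi>\bar\psi\}$ we have $\cA\bar\psi\ge K\bar f/4+\Lambda\bar\psi^2$ and $1-A\le C\psi$. Therefore
$$\cA_A\bar\psi\ge\frac K8\bar f+\frac\Lambda2\bar\psi^2-C\psi^2,\qquad\cA_A\psi\le C\psi^2+C\bar f.$$
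Choose $\Lambda$ large and then $K$ large. On this set the difference $\chi=\psi-\bar\psi\le1/(2\Lambda)$ satisfies
$$\cA_A\chi\le C\psi^2-\tfrac\Lambda2\bar\psi^2\le2C\chi^2\le\chi/2.$$
The maximum principle for $\cA_A-1/2$ shows that the set is empty. So $\psi\le K\bar\cE\le C\cE$ for $y\ge y_1$. For $0\le y\le y_1$ we have $\psi\le1\le C\cE$ by Lemma \ref{green}. This completes the proof of Theorem \ref{T3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
If $p'<p+1$, splitting the integral at $t/2$ gives
$$\int_0^t(t/s)^{p'}h(s)\,ds\le Cth(t/2)+CH(t)\le CH(t).$$
With $p'=\ell r$ we get $I(1)<\infty$ and $\hU\asymp U$. The case $W\ge U$ now follows from \eqref{p1}, and the case $\hU\le W\le U$ from the first line of \eqref{p2}.

Next, $f\le(th+\hU^{-r})W^r\le CthW^r$ and $\mathbb Ee^{-\beta X_s}=e^{-\beta\xi+(b\beta+D\beta^2)s}$. Since $b\beta+D\beta^2-\beta/2-1=p_0$, we obtain
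$$\cE\le CW^r\int_0^t(t/s)^{p_0}h(s)\,ds\le CHW^r.$$
For $|x|\ge R(t)$, we restrict the integral defining $\cE$ to $t/2<s<t$ and $|x|<\rho<2|x|$. This gives $\cE\ge cW^r\int_{t/2}^th\ge cHW^r/2$.
\end{proof}

\section{Rapidly vanishing absorption}

\begin{proof}[Proof of Theorem \ref{T5}]
{\it Step 1. Up to time $(1-\eps)t$ the absorption is negligible.} For every $p$, the function $t^{-p}H(t)$ is increasing near $0$. An integration by parts gives $I(t)\le Ct^{-\ell r}H(t)$ for small $t$. So $I(1)<\infty$, and $\hU\asymp U$ near $0$. Fix $\eps\in(0,1/2)$, and put $s=(1-\eps)t$ and $\eta=s^{\ell r}J(s)$. Since $sh(s)\le2\eps^{-1}H((1-\eps/2)t)$, we have
$$\eta+H(s)=o(H(t))\quad\text{as }t\to0.$$
Let $u=u_\nu$ and $G=V_\nu^{-r}$. At time $s$ we use \eqref{rate} with $\sigma=s$ where $G\ge\eta$, and \eqref{two} where $G<\eta$. This gives
\begin{equation}\label{XG}
0\le u^{-r}-G\le C\big(\eta^\kappa G^{1-\kappa}+\eta\big)\quad\text{at time }s.
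\end{equation}

\step{Step 2. After that time the diffusion is negligible.}
Rescale so that the point $(x,t)$ under consideration becomes $(0,1)$ and $G_0+rH(1)=1$, where $G_0=G(0,1)$. With $Y=u^{-r}-rH$, we must show that $Y(0,1)-G_0\to0$.

By \eqref{AB}, $G$ is bounded on $B_1\times[1/2,1]$, with a modulus of continuity depending only on $N,m,q$. By \eqref{two}, $G\le u^{-r}\le C$ there, so that $Y\le C$ and $a\le C$. Given $\delta>0$, choose $\rho\in(0,1/2)$ such that $|G-G_0|\le\delta$ on $B_\rho\times[1-\rho,1]$, and let $\eps<\rho$. If the original time $t$ is small enough, \eqref{XG} gives $|Y-G_0|\le2\delta$ on $B_\rho\times\{1-\eps\}$.

The function $\Pi(x',t')=C\rho^{-2}\big(|x'|^2+C(t'-1+\eps)\big)$ is a supersolution of $\partial_t-a\Delta$, and it exceeds $\max\{Y,1\}$ on $|x'|=\rho$. By \eqref{Y}, $Y\le G_0+2\delta+\Pi$, and so
$$Y(0,1)\le G_0+2\delta+C\eps/\rho^2.$$
For the lower bound we may assume $G_0>3\delta$, since $Y\ge0$. Then $u^{-r}\ge\delta$ on the cylinder. By \eqref{Y}, $e^{-KY}$ is a subsolution when $K=(1+m/r)/\delta$. Hence
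$$e^{-KY(0,1)}\le e^{-K(G_0-2\delta)}+C\eps/\rho^2.$$
We let $t\to0$, then $\eps\to0$, and then $\delta\to0$. All the estimates are uniform in $x$ and $\nu$.
\end{proof}

\noindent{\it Remark.} When $I(1)=\infty$, Theorem \ref{T1} shows that the pair $(\cS,\mu)$ does not classify the solutions. A finer notion of trace is then needed, as for the supercritical semilinear equation. We do not treat that problem here.

\end{document}
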